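\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\HT}{ht}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\iso}{iso}
\DeclareMathOperator{\rank}{rank}

\newtheorem{headthm}{Theorem}
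\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Projective degrees and Fitting ideals]{Projective degrees of rational maps and heights of Fitting ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest possible projective degrees of a rational map between projective spaces, given the degrees of a maximal independent set of syzygies of the base ideal and the heights of its Fitting ideals. No hypothesis is made on the base ideal. The maximum is a weighted count of lattice paths, and a single perfect ideal of height two attains it for all the projective degrees. It agrees with Cid-Ruiz's formula for such ideals exactly when the condition $G_{d+1}$ holds. For Gorenstein ideals of height three we give a sharp bound for the first projective degree affected by the failure of $G_{d+1}$.
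\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field, let $d,n\ge1$, and let $R=\kk[x_0,\ldots,x_d]$. Consider a rational map
$$
\FF:\PP^d\dashrightarrow\PP^n
$$
whose coordinates $f_0,\ldots,f_n\in R$ are linearly independent forms of a common degree, and let $I=(f_0,\ldots,f_n)$ be its base ideal. The \emph{projective degrees} $d_0(\FF),\ldots,d_d(\FF)$ are the multidegrees of the graph $\Gamma\subset\PP^d\times\PP^n$, or equivalently the mixed multiplicities of the Rees algebra of $I$. Thus $d_{d-k}(\FF)$ is the length of $\Gamma\cap(\Lambda\times\Lambda')$ for general linear subspaces $\Lambda\subset\PP^d$ and $\Lambda'\subset\PP^n$ of dimensions $k$ and $n-k$. This number is $1$ for $k=0$ and vanishes for $k>n$, so we always take $1\le k\le\min\{d,n\}$.

Cid-Ruiz \cite[Theorems B and C]{CR} computed these invariants for two families of ideals. He assumed $n \ge d$ and the condition $G_{d+1}$, which says that $\HT\Fitt_m(I)>m$ for $1\le m\le d$. If $I$ is perfect of height two and the columns of its Hilbert--Burch matrix have degrees $\bmu=(\mu_1,\ldots,\mu_n)$, then
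\begin{equation}\label{eq_HB}
d_{d-k}(\FF)=e_k(\bmu),
\end{equation}
where $e_k$ is the $k$-th elementary symmetric polynomial. If $I$ is Gorenstein of height three and is minimally presented by an alternating matrix of forms of degree $D$, then
\begin{equation}\label{eq_Pf}
d_{d-k}(\FF)=D^k\,\nu_k(n),\qquad\text{where}\quad \nu_k(m):=\sum_{j=0}^{\lfloor (m-k)/2\rfloor}\binom{m-1-2j}{k-1}.
\end{equation}

Cid-Ruiz, Polini and Ulrich \cite[\S4]{CPU} later proved that the right-hand sides of \eqref{eq_HB} and \eqref{eq_Pf} remain upper bounds without $G_{d+1}$. For arbitrary base ideals, Chardin, Hassanzadeh and Simis \cite{CHS} bounded the degree of $\FF$ by means of syzygy degrees. These bounds do not take into account how $G_{d+1}$ fails. Finer information is available for special families, such as certain linearly presented ideals \cite{Lan,DRS,CPW} and the determinantal Cremona maps that Bignalet-Cazalet \cite{BC} studied with mixed volumes.

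\medskip

In this paper we find the optimal replacement for \eqref{eq_HB} for every pattern of Fitting heights. We record this pattern in the sequence $\bh(I)=(h_1,\ldots,h_n)$ given by
$$
h_m:=\min\{\HT\Fitt_m(I),\,m+1\}.
$$
The ideal $I$ is principal in codimension one and needs $n+1$ generators at the irrelevant ideal. Hence $\bh(I)$ is \emph{admissible}, by which we mean that
$$
2=h_1\le h_2\le\cdots\le h_n\qquad\text{and}\qquad h_m\le\min\{m,d\}+1\ \text{ for all } m.
$$
The condition $G_{d+1}$ corresponds to the largest admissible sequence. Writing $\bmu-\one=(\mu_1-1,\ldots,\mu_n-1)$, we set
$$
B_k(\bmu,\bh):=\sum_{\substack{0\le c_k\le c_{k+1}\le\cdots\le c_n\le k\\ c_m<h_m\text{ for }k\le m\le n}}e_{k-c_n}(\bmu-\one).
$$
The integer sequences $(c_k,\ldots,c_n)$ in this sum are lattice paths that stay below $\bh$.

\begin{headthm}[Theorem \ref{thm_bound}, Theorem \ref{thm_sharp}]\label{thmA}
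Let $\mu_1,\ldots,\mu_n$ be positive integers. The following statements hold:
\begin{enumerate}[(i)]
\item Let $\FF$ be any rational map as above. If $f_0,\ldots,f_n$ have $n$ syzygies that are linearly independent over $R$ and whose entries have degrees $\mu_1,\ldots,\mu_n$ respectively, then
$$
d_{d-k}(\FF)\;\le\;B_k\big(\bmu,\bh(I)\big)\qquad\text{for all } 1\le k\le\min\{d,n\}.
$$
\item Suppose that $\kk$ is infinite. For every admissible sequence $\bh$ there is a perfect ideal $I$ of height two, with Hilbert--Burch column degrees $\bmu$ and with $\bh(I)=\bh$, for which all these inequalities are equalities.
\end{enumerate}
\end{headthm}

Part (i) applies to every base ideal, because the module of syzygies has rank $n$. We have $B_k(\bmu,\bh)\le e_k(\bmu)$, with equality if and only if $h_k=k+1$ (Corollary \ref{cor_drop}). So, for perfect ideals of height two, Theorem \ref{thmA} strictly improves the bounds of \cite{CPU} whenever $G_{d+1}$ fails, and no further improvement in terms of $\bmu$ and $\bh$ is possible. Part (ii) also computes all the projective degrees of an explicit family of ideals for each $\bh$. An inequality cannot be avoided in (i), since $\bmu$ and $\bh$ do not determine the projective degrees (Example \ref{ex}). For $k=d$ and $\FF$ generically finite, the theorem bounds the multiplicity of the saturated special fiber ring, by \cite[Theorem 5.4]{CR}.

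\medskip

Our second result refines \eqref{eq_Pf}. Here $n$ is even, and only even indices $m$ need to be considered because an alternating matrix has even rank.

\begin{headthm}[Theorem \ref{thm_Gor}]\label{thmB}
Let $I$ be a Gorenstein ideal of height three that is minimally presented by an alternating matrix of forms of degree $D\ge1$. Let $m\le n$ be even and $3\le k\le\min\{d,m\}$. If $\HT\Fitt_m(I)\le k$, then
$$
d_{d-k}(\FF)\;\le\;D^k\,\nu_k(n)-\nu_k(m).
$$
When $\kk$ is infinite, for all such $d,n,D,m,k$ equality is attained by an ideal satisfying $G_k$.
\end{headthm}

Theorem \ref{thmB} is less complete than Theorem \ref{thmA}. It is sharp at the first $k$ for which $G_{k+1}$ fails, but we do not determine the optimal bound within the Gorenstein family for larger $k$.

\medskip

Theorem \ref{thmA} rests on a B\'ezout bound for bihomogeneous systems with excess solutions (Theorem \ref{thm_Bezout}). One would like to degenerate the excess locus to a union of linear spaces. However, isolated solutions can disappear in a limit, so this alone gives no upper bound. We therefore pass to a projective bundle on which the equations become sections of a single line bundle, bound the number of isolated solutions by the growth of a linear system, and degenerate that linear system instead.

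Several ingredients are borrowed. Counting solutions by the growth of linear systems is classical; see \cite{KK} for a systematic account. Borel-fixed points of Hilbert schemes are used as in \cite{Brion}, and rescaling a section to zero is modeled on MacPherson's graph construction \cite[\S18.1]{Fulton}. For $\bmu=\one$ the extremal systems come from the Ferrers ideals of Corso and Nagel \cite{CN}, who computed the multiplicities of their special fiber rings.

\medskip

The paper is organized in the following way. Section \ref{sect2} collects the facts on isolated zeros that we need. Section \ref{sect3} proves the B\'ezout bound. Section \ref{sect4} returns to rational maps and contains the proofs of Theorems \ref{thmA} and \ref{thmB}.

\section{Isolated zeros and linear systems}\label{sect2}

This section relates isolated zeros to projective degrees and to the growth of linear systems. Projective degrees and heights do not change under field extension, so we work in the following setting.

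\begin{setup}\label{setup_gen}
The field $\kk$ is algebraically closed, of any characteristic, and varieties are irreducible. For a scheme $Z$ of finite type, $\iso(Z)$ is the sum of the lengths of $\OO_{Z,z}$ over the isolated points $z$ of $Z$. The zero scheme of a section $\sigma$ is denoted by $V(\sigma)$.
\end{setup}

For a vector bundle $\KK$ on a projective variety $Y$, let $P(\KK)$ be its bundle of lines. Then $H^0(P(\KK),\OO(s))=H^0(Y,\Sym^s(\KK^\vee))$ for $s\ge0$. The class $\sum_i c_1(\OO(1))^i$ pushes forward to $c(\KK)^{-1}$ \cite[\S\S3.1--3.2]{Fulton}. We also use two standard facts about a projective variety $X$ of dimension $N$.
\begin{itemize}
\item If a section of a vector bundle of rank $N$ has a finite zero scheme contained in the smooth locus of $X$, then the length of that scheme is the degree of the top Chern class \cite[Proposition 14.1]{Fulton}.
\item If $\MM$ is a nef line bundle, then by \cite[Theorem VI.2.15]{Kollar}
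\begin{equation}\label{eq_RR}
h^0(X,\MM^s)=\frac{(\MM^N)}{N!}\,s^N+O(s^{N-1}).
\end{equation}
\end{itemize}

\begin{remark}\label{rem_semi}
Let $X$ be a smooth variety of dimension $N$, not necessarily complete. Let $(\sigma_t)_{t\in T}$ be an algebraic family of sections of a bundle of rank $N$ on $X$, where $T$ is a variety. Then $\iso(V(\sigma_t))$ attains its maximum for general $t$. Indeed, the isolated points of the fibers form an open subscheme of the total zero scheme. This subscheme is quasi-finite and separated over $T$, and it is flat because it is a relative complete intersection. The degree of the fibers of such a morphism is lower semicontinuous.
\end{remark}

\begin{lemma}\label{lem_count}
Let $U\subset\PP^d\setminus V(I)$ be a dense open subset and $\Gamma_U\cong U$ be the part of $\Gamma$ over $U$. For linear subspaces $\Lambda\subset\PP^d$ and $\Lambda'\subset\PP^n$ of dimensions $k$ and $n-k$, we have
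$$
\iso\big(\Gamma_U\cap(\Lambda\times\Lambda')\big)\le d_{d-k}(\FF),
$$
with equality when $\Lambda$ and $\Lambda'$ are general.
\end{lemma}

\begin{proof}
A general product $\Lambda\times\Lambda'$ meets $\Gamma$ in a finite scheme of length $d_{d-k}(\FF)$ \cite[Theorem 4.7]{CR}. It misses $\Gamma\setminus\Gamma_U$, which has dimension less than $d$. This gives the equality. The inequality follows from Remark \ref{rem_semi}, applied on $\Gamma_U$ to the $d$ linear equations of $\Lambda\times\Lambda'$.
\end{proof}

The next lemma shows that isolated zeros produce many sections vanishing to high order on the remaining zeros.

\begin{lemma}\label{lem_volume}
Let $X$ be a smooth projective variety of dimension $N\ge1$, let $\LL$ be a line bundle, and let $\mathbf w=w_1,\ldots,w_N$ be sections of $\LL$. Let $W\subset V(\mathbf w)$ be a reduced closed subscheme and $\ell=\iso(V(\mathbf w)\setminus W)$. Then
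$$
h^0\big(X,\mathcal I_W^s\otimes\LL^s\big)\ge\frac{\ell}{N!}\,s^N+O(s^{N-1}).
$$
\end{lemma}

\begin{proof}
We may assume $\ell>0$. Let $\mathfrak b$ be the ideal sheaf of the closed subscheme obtained from $V(\mathbf w)$ by deleting the isolated points outside $W$. Then $0\ne\mathfrak b\subset\mathcal I_W$. Let $\rho:X'\to X$ be the blow-up of $\mathfrak b$, with exceptional divisor $E$, and set $\MM=\rho^*\LL(-E)$.

The $w_i$ induce sections of $\MM$. Their common zero scheme is a copy of the deleted finite scheme, so it has length $\ell$ and lies in the smooth locus of $X'$. Hence $(\MM^N)=\ell$. Moreover $\MM$ is nef, since no curve lies in that zero scheme. For $s\gg0$ we have $\rho_*\OO(-sE)=\mathfrak b^s\subset\mathcal I_W^s$, and the claim follows from \eqref{eq_RR}.
\end{proof}

\section{A B\'ezout bound in a biprojective space}\label{sect3}

Here we bound the number of isolated solutions of a square bihomogeneous system that is linear in one set of variables, given information on its other solutions. We first analyze the systems that will be extremal.

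\begin{setup}\label{setup_Bezout}
Assume Setup \ref{setup_gen}. Let $a\ge1$, $b\ge0$, $n=a+b$, and let $\PP=\PP^a\times\PP^b$ have coordinates $x_0,\ldots,x_a$ and $y_0,\ldots,y_b$. Fix integers $\mu_1,\ldots,\mu_n\ge1$ and $1\le\lambda_0\le\cdots\le\lambda_b\le a+1$. For $0\le j\le b$ set
$$
\pp_j=(x_0,\ldots,x_{\lambda_j-1})\qquad\text{and}\qquad L_j=V(\pp_j,y_{j+1},\ldots,y_b)\subset\PP.
$$
Thus $L_j\cong\PP^{a-\lambda_j}\times\PP^j$, and $L_j$ is empty when $\lambda_j=a+1$. Finally, let
$$
\Theta=\sum_{\substack{0\le c_0\le\cdots\le c_b\\ c_j<\lambda_j\text{ for all }j}}e_{a-c_b}(\bmu-\one).
$$
\end{setup}

Let $Y\subset\PP^a\times\prod_j\PP^{\lambda_j-1}$ be the closure of the graph of the linear projections defined by the ideals $\pp_j$. The map $Y\to\PP^a$ is an isomorphism over $\{x_0\ne0\}$. Let $H,H_0,\ldots,H_b$ be the pullbacks to $Y$ of the hyperplane classes of the factors, so that $\pp_j\cdot\OO_Y(H)=\OO_Y(H_j)$. We consider the bundles
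$$
\EE=\bigoplus_{l=1}^n\OO_{\PP^a}(\mu_l-1)\qquad\text{and}\qquad\GG=\bigoplus_{j=0}^b\OO_Y(-H_j),
$$
and we use the same letter for a bundle and its pullbacks.

\begin{lemma}\label{lem_Theta}
We have $\int_Y c(\EE)\,c(\GG)^{-1}=\Theta$.
\end{lemma}

\begin{proof}
The integral is the sum of the numbers $e_r(\bmu-\one)\int_YH^rH_0^{\alpha_0}\cdots H_b^{\alpha_b}$ over all monomials of degree $a$. Put $c_j=\alpha_0+\cdots+\alpha_j$, so that $r=a-c_b$.

The classes $H_0,\ldots,H_j$ come from the image of $Y$ in $\prod_{i\le j}\PP^{\lambda_i-1}$, which has dimension $\lambda_j-1$. Hence the monomial vanishes if $c_j\ge\lambda_j$ for some $j$.

Suppose now that $c_j<\lambda_j$ for all $j$. The linear systems involved have no base points on $Y$. So the degree of the monomial is the length of the zero scheme in $\{x_0\ne0\}$ of $a$ general linear forms, of which $\alpha_j$ are taken in $\pp_j$ and $r$ are unrestricted. The forms $x_1,\ldots,x_a$ are one allowed choice. Therefore a general choice has an invertible matrix of coefficients in $x_1,\ldots,x_a$, and the length is one.
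\end{proof}

\begin{proposition}\label{prop_model}
For $1\le l\le n$ let $g_l=\sum_{j=0}^b g_{jl}\,y_j$, where the $g_{jl}$ are general forms of degree $\mu_l$ in $\pp_j$. Then $V(g_1,\ldots,g_n)\cap\{x_0\ne0\}$ is finite of length $\Theta$.
\end{proposition}

\begin{proof}
The variety $P(\GG)$ has dimension $n$ and coincides with $\PP$ over $\{x_0\ne0\}$. Let $\xi=c_1(\OO_{P(\GG)}(1))$. The forms of degree $\mu_l$ in $\pp_j$ generate $\OO_Y(H_j+(\mu_l-1)H)$. So $g_l$ is a general member of a linear system on $P(\GG)$ of class $\xi+(\mu_l-1)H$ without base points. These $n$ members meet in a finite scheme lying over $\{x_0\ne0\}$, whose length is
$$
\int_{P(\GG)}\prod_{l=1}^n\big(\xi+(\mu_l-1)H\big)=\int_Yc(\EE)\,c(\GG)^{-1}=\Theta.
$$
\end{proof}

We measure the size of a set of excess solutions as follows.

\begin{definition}
A closed subset $W\subset\PP$ has \emph{type} $(p,q)$ if it meets $\Lambda_1\times\Lambda_2$ for all linear subspaces $\Lambda_1\subset\PP^a$ and $\Lambda_2\subset\PP^b$ of codimensions $p$ and $q$. We call $W$ \emph{$\lambda$-large} if it has type $(a-\lambda_j,\,j)$ for every $j$ with $\lambda_j\le a$.
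\end{definition}

The set $L_0\cup\cdots\cup L_b$ is $\lambda$-large. Every other $\lambda$-large set has a limit that contains it.

\begin{lemma}\label{lem_Borel}
Let $W\subset\PP$ be a reduced $\lambda$-large closed subscheme and $G=\mathrm{GL}_{a+1}\times\mathrm{GL}_{b+1}$. There are a discrete valuation ring $A\supset\kk$, with residue field $\kk$ and fraction field $K$, and an element $\gamma\in G(K)$ with the following property: the special fiber of the closure of $\gamma W_K$ in $\PP_A$ contains $L_0\cup\cdots\cup L_b$.
\end{lemma}

\begin{proof}
Let $B\subset G$ be the Borel subgroup that stabilizes all the subspaces $V(x_0,\ldots,x_i)\subset\PP^a$ and $V(y_j,\ldots,y_b)\subset\PP^b$. By Borel's fixed point theorem, the closure of the orbit $G\cdot[W]$ in the Hilbert scheme of $\PP$ contains a point $[W_0]$ fixed by $B$. Meeting a given closed subset of $\PP$ is a closed condition on the Hilbert scheme. Hence $W_0$ is $\lambda$-large.

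As a set, $W_0$ is a finite union of closures of $B$-orbits. Each of these is a product $\PP^{p'}\times\PP^{q'}$ of members of the two flags. Such a product meets a general $\Lambda_1\times\Lambda_2$ of codimensions $p,q$ only if $p'\ge p$ and $q'\ge q$. It follows that $W_0\supset L_j$ for all $j$.

Choose a projective compactification of $G$ to which the orbit map extends. In it, choose an irreducible curve that meets $G$ and passes through a point over $[W_0]$. A local ring $A$ of the normalized curve over that point gives an element $\gamma\in G(K)$ and a flat family with fibers $\gamma W_K$ and $W_0$. By flatness, this family is the closure of its generic fiber.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm_Bezout}
Assume Setup \ref{setup_Bezout}. Let $\bg=g_1,\ldots,g_n$ be forms on $\PP$ of bidegrees $(\mu_1,1),\ldots,(\mu_n,1)$, and let $W\subset V(\bg)$ be a $\lambda$-large closed subset. Then
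$$
\iso\big(V(\bg)\setminus W\big)\le\Theta.
$$
\end{theorem}

\begin{proof}
Let $\ell=\iso(V(\bg)\setminus W)$ and give $W$ its reduced structure. Take $A$, $K$ and $\gamma$ from Lemma \ref{lem_Borel}, and let $\pi$ be a uniformizer of $A$. Put $\bg'=\pi^M(\bg\circ\gamma^{-1})$, with $M$ so large that all the coefficients of $\bg'$ lie in $\pi A$. Put $W'=\gamma W_K$. Over an algebraic closure $\overline K$, the scheme $W'$ is reduced, it lies in $V(\bg')$, and $\iso(V(\bg')\setminus W')=\ell$.

\smallskip
\emph{Step 1: reduction to one line bundle.}
Since all $\mu_l\ge1$, there is an exact sequence of vector bundles on $\PP^a$
$$
0\to\Sy\to\OO^N\xrightarrow{\ \Psi\ }\EE\to0.
$$
Regard $\bg'$ as a map $\OO(-1,-1)\to\EE$ on $\PP_A$, and define
$$
\KK=\Ker\Big(\OO^N\oplus\OO(-1,-1)\xrightarrow{\ (\Psi,\,\bg')\ }\EE\Big),\qquad\XX=P(\KK),\qquad\LL=\OO_\XX(1).
$$
As $\Psi$ is onto, $\KK$ is a subbundle of rank $N-n+1$. So $\XX$ is smooth and projective over $A$, and its geometric fibers are varieties of dimension $N$.

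The composition $\LL^{-1}\to\KK\to\OO^N$ gives sections $\mathbf w=w_1,\ldots,w_N$ of $\LL$. In the ambient bundle $P(\OO^N\oplus\OO(-1,-1))$ these sections cut out the copy $P(\OO(-1,-1))$ of $\PP$. On that copy, the equations of $\XX$ restrict to $\bg'$. This identifies $V(\mathbf w)\subset\XX$ with $V(\bg')$ as schemes, and in particular it embeds $W'$ in $\XX_K$. Lemma \ref{lem_volume}, applied over $\overline K$, gives
\begin{equation}\label{eq_generic}
\dim_KH^0\big(\XX_K,\mathcal I_{W'}^s\otimes\LL^s\big)\ge\frac{\ell}{N!}\,s^N+O(s^{N-1}).
\end{equation}

\smallskip
\emph{Step 2: specialization.}
Since $\bg'$ vanishes modulo $\pi$, the special fiber of $\XX$ is $X_0=P(\Sy\oplus\OO(-1,-1))$. It contains the above copy of $\PP$, and hence the sets $L_j$. Let $V_s\subset H^0(X_0,\LL^s)$ be the space of sections that vanish to order at least $s$ at every point of $L_0\cup\cdots\cup L_b$.

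The $A$-module $H^0(\XX,\LL^s)$ is free of finite rank. Its intersection $M_s$ with the space in \eqref{eq_generic} is a saturated submodule, whose rank is the dimension of that space. Hence $M_s/\pi M_s$ embeds in $H^0(X_0,\LL^s)$.

For $\sigma\in M_s$, consider the jet of order $s-1$ of $\sigma$ relative to $A$. This is a section of a vector bundle on $\XX$, namely the sheaf of relative principal parts of $\LL^s$. It vanishes at a geometric point exactly when the restriction of $\sigma$ to the fiber has order at least $s$ there. The jet vanishes on $W'$, so it vanishes on the closure of $W'$, which contains every $L_j$. Therefore $M_s/\pi M_s\subset V_s$, and
\begin{equation}\label{eq_lower}
\dim_\kk V_s\ge\frac{\ell}{N!}\,s^N+O(s^{N-1}).
\end{equation}

\smallskip
\emph{Step 3: the special fiber.}
Every section of $\LL^s$ on $X_0$ has a unique expression
$$
\sigma=\sum_{\beta\in\mathbb N^{b+1},\ |\beta|\le s}\sigma_\beta\,y^\beta,\qquad \sigma_\beta\in H^0\big(\PP^a,\Sym^{s-|\beta|}(\Sy^\vee)\otimes\OO(|\beta|)\big).
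$$
Let $U\subset\PP^a$ be an affine open set on which $\Sy$ and $\OO(1)$ are trivial, and let $u=(u_1,\ldots,u_{N-n})$ be fiber coordinates on $\Sy$. Over $U$, the complement of $P(\Sy)$ in $X_0$ is the quotient of $U\times\mathbb A^{N-n}\times(\mathbb A^{b+1}\setminus0)$ by the simultaneous scaling of $u$ and $y$. There $\sigma$ becomes a polynomial
$$
\sum_{|\alpha|+|\beta|=s}\sigma_{\alpha\beta}\,u^\alpha y^\beta\in\OO(U)[u,y],
$$
where the $\sigma_{\alpha\beta}$ are the coordinates of $\sigma_\beta$.

Suppose that $\sigma\in V_s$ and that $U$ meets $V(\pp_j)$. The preimage of $L_j$ is a dense open subset of the smooth subvariety defined by the prime ideal $\mathfrak q=(\pp_j,u,y_{j+1},\ldots,y_b)$. Our polynomial has order at least $s$ along this subset and $\mathfrak q^s$ is primary, so the polynomial lies in $\mathfrak q^s$. Comparing the coefficients of $u^\alpha y^\beta$ yields
$$
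\sigma_{\alpha\beta}\in\pp_j^{\,s-|\alpha|-\beta_{j+1}-\cdots-\beta_b}\,\OO(U)=\pp_j^{\,\beta_0+\cdots+\beta_j}\,\OO(U).
$$
This containment is trivial when $U$ misses $V(\pp_j)$, so it holds for all $j$. We also have
$$
\bigcap_{j=0}^b\pp_j^{\,\beta_0+\cdots+\beta_j}\subset\prod_{j=0}^b\pp_j^{\,\beta_j}.
$$
Indeed, list the variables of a monomial in the intersection by increasing index, with repetitions. Then the first $\beta_0+\cdots+\beta_j$ of them belong to $\pp_j$.

Consequently $\sigma_\beta$ pulls back to a section of $\Sym^{s-|\beta|}(\Sy^\vee)\otimes\OO_Y(\sum_j\beta_jH_j)$ on $Y$. Summing over $\beta$, we obtain an injection
$$
V_s\hookrightarrow H^0\big(Y,\Sym^s(\Sy^\vee\oplus\GG^\vee)\big)=H^0\big(P(\Sy\oplus\GG),\OO(s)\big).
$$
The variety $P(\Sy\oplus\GG)$ has dimension $a+(N-n)+b=N$. Its bundle $\OO(1)$ is globally generated, because $\Sy^\vee$ and $\GG^\vee$ are. Since $c(\Sy)^{-1}=c(\EE)$, Lemma \ref{lem_Theta} shows that $(\OO(1)^N)=\Theta$. Now \eqref{eq_RR} gives $\dim_\kk V_s\le\Theta s^N/N!+O(s^{N-1})$. Comparison with \eqref{eq_lower} proves that $\ell\le\Theta$.
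\end{proof}

\section{Optimal bounds for projective degrees}\label{sect4}

We now apply Section \ref{sect3} to the equations that syzygies impose on the graph of a rational map.

\begin{setup}\label{setup_map}
Let $\kk$ be any field, and let $R$, $\FF$, $I$ and $\Gamma$ be as in the introduction. Let $\by=(y_0,\ldots,y_n)$ be the row of coordinates on $\PP^n$, and let $1\le k\le\min\{d,n\}$.
\end{setup}

Given an admissible sequence $\bh$, we use Setup \ref{setup_Bezout} with
\begin{equation}\label{eq_dictionary}
a=k,\qquad b=n-k,\qquad\lambda_j=\min\{h_{k+j},\,k+1\}.
\end{equation}
With these choices $\Theta=B_k(\bmu,\bh)$.

\begin{theorem}\label{thm_bound}
Assume Setup \ref{setup_map}. Let $\varphi$ be an $(n+1)\times n$ matrix of rank $n$ with $(f_0,\ldots,f_n)\,\varphi=0$, whose $l$-th column consists of forms of degree $\mu_l\ge1$. Then
$$
d_{d-k}(\FF)\le B_k\big(\bmu,\bh(I)\big).
$$
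\end{theorem}

\begin{proof}
We may suppose that $\kk$ is algebraically closed. Let $U\subset\PP^d\setminus V(I)$ be the dense open set where $\varphi$ has rank $n$. On $U$, the left kernel of $\varphi$ is the line bundle spanned by $(f_0,\ldots,f_n)$. So the scheme $V(\by\varphi)$ agrees with $\Gamma_U$ over $U$.

Take general $\Lambda$ and $\Lambda'$ as in Lemma \ref{lem_count}, and let $\bg$ be the restriction of $\by\varphi$ to $\PP=\Lambda\times\Lambda'$. Let $W$ be the closed subset of $V(\bg)$ lying over $\Lambda\setminus U$. Then $d_{d-k}(\FF)=\iso(V(\bg)\setminus W)$. By Theorem \ref{thm_Bezout} and \eqref{eq_dictionary}, it suffices to show that $W$ has type $(k-h_m,\,m-k)$ whenever $h_m\le k\le m\le n$.

For such $m$ we have $\HT\Fitt_m(I)=h_m$. Let $\Lambda_1\subset\Lambda$ and $\Lambda_2\subset\Lambda'$ be linear subspaces of codimensions $k-h_m$ and $m-k$. Their dimensions are $h_m$ and $n-m$. Thus $\Lambda_1$ contains a point $x$ of $V(\Fitt_m(I))$. The minors of size $n+1-m$ of $\varphi$ belong to $\Fitt_m(I)$, so $\rank\varphi(x)\le n-m$. In particular $x\notin U$. The solutions of $y\,\varphi(x)=0$ form a linear subspace of $\PP^n$ of dimension at least $m$, which must meet $\Lambda_2$. Hence $W$ meets $\Lambda_1\times\Lambda_2$.
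\end{proof}

The bound is attained by matrices whose rows vanish on a flag of linear subspaces.

\begin{theorem}\label{thm_sharp}
Let $\kk$ be infinite, $\mu_1,\ldots,\mu_n\ge1$, and $\bh$ be admissible. Put $h_0=2$. Let $\varphi=(\varphi_{ml})$, with $0\le m\le n$ and $1\le l\le n$, be a matrix whose entries are general forms
$$
\varphi_{ml}\in(x_0,\ldots,x_{h_m-1}),\qquad\deg\varphi_{ml}=\mu_l.
$$
Let $f_0,\ldots,f_n$ be its signed maximal minors. Then the following statements hold:
\begin{enumerate}[(i)]
\item $I=(f_0,\ldots,f_n)$ is perfect of height two with Hilbert--Burch matrix $\varphi$, and $\HT\Fitt_m(I)=h_m$ for $1\le m\le n$.
\item $d_{d-k}(\FF)=B_k(\bmu,\bh)$ for all $1\le k\le\min\{d,n\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The matrices in question form an affine space, and a dense open subset of it over $\overline\kk$ has a $\kk$-point. So we may take $\kk$ algebraically closed. We use the following dimension count. Suppose that some rows of $\varphi$ can take arbitrary values at each point of a locally closed set $S\subset\PP^d$. Then, for general $\varphi$, a rank condition of codimension $c$ on these rows holds only in codimension at least $c$ in $S$.

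(i) Let $C_m=V(x_0,\ldots,x_{h_m-1})\subset\PP^d$ and $C_{n+1}=\emptyset$, so that $C_0=C_1\supset C_2\supset\cdots$. For $1\le m\le n$, let $Z_m$ be the locus where $\rank\varphi\le n-m$. The rows $0,\ldots,m$ vanish on $C_m$, hence $C_m\subset Z_m$.

Outside $C_1$ all the rows take arbitrary values, so there $Z_m$ has codimension at least $m(m+1)$. On $C_j\setminus C_{j+1}$, with $1\le j<m$, the last $n-j$ rows take arbitrary values and the others vanish. The part of $Z_m$ in this stratum therefore has codimension at least $h_j+m(m-j)$ in $\PP^d$. Thus $Z_m\setminus C_m$ has codimension at least $m+1\ge h_m$, and the minors of size $n+1-m$ generate an ideal of height $h_m$. The case $m=1$ and the Hilbert--Burch theorem \cite[Theorem 20.15]{Eisenbud} show that $\varphi$ gives the minimal resolution of $I$. This proves (i).

(ii) Take $\Lambda=V(x_{k+1},\ldots,x_d)$ and $\Lambda'=V(y_0,\ldots,y_{k-1})$. The restriction $\bg$ of $\by\varphi$ to $\Lambda\times\Lambda'$ is a general system as in Proposition \ref{prop_model}, for the data \eqref{eq_dictionary}. So $Z=V(\bg)\cap\{x_0\ne0\}$ is finite of length $B_k(\bmu,\bh)$.

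The scalar $(n+1)\times n$ matrices whose last $n+1-k$ rows are dependent form an irreducible variety of codimension $k$. It contains matrices of rank $n$, so its members of smaller rank have codimension greater than $k$ among all matrices. On the $k$-dimensional set $\Lambda\cap\{x_0\ne0\}$, the matrix $\varphi$ takes arbitrary values. Hence $\varphi(x)$ has rank $n$ for every $(x,y)\in Z$.

It follows that $Z$ is an open subscheme of $\Gamma_U\cap(\Lambda\times\Lambda')$, where $U=\PP^d\setminus V(I)$. Lemma \ref{lem_count} gives $d_{d-k}(\FF)\ge B_k(\bmu,\bh)$. The reverse inequality follows from (i) and Theorem \ref{thm_bound}.
\end{proof}

Next we compare the optimal bound with \eqref{eq_HB}.

\begin{corollary}\label{cor_drop}
Let $\bh$ be admissible. If $h_k=k+1$, then $B_k(\bmu,\bh)=e_k(\bmu)$. If $h_m\le k\le m$, then
$$
e_k(\bmu)-B_k(\bmu,\bh)\;\ge\;\sum_{c=h_m}^k\binom{m-k+c}{c}\,e_{k-c}(\bmu-\one)\;\ge\;\binom mk.
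$$
In particular, if \eqref{eq_HB} holds for all $k$ in the situation of Theorem \ref{thm_bound}, then $I$ satisfies $G_{d+1}$.
\end{corollary}

\begin{proof}
Without the restrictions $c_m<h_m$, the sum defining $B_k$ becomes
$$
\sum_{c=0}^k\binom{n-k+c}{c}\,e_{k-c}(\bmu-\one)=e_k(\bmu).
$$
These restrictions are vacuous if $h_k=k+1$. If $h_m\le k\le m$, then for each $c$ with $h_m\le c\le k$ they exclude the $\binom{m-k+c}{c}$ sequences with $c_m=\cdots=c_n=c$. All the weights are non-negative, so the inequalities follow. For the last assertion take $m=k$.
\end{proof}

\begin{example}\label{ex}
(i) Let $d=n=4$, $\bmu=(2,2,2,2)$ and $\bh=(2,2,2,5)$. The bound of \cite{CPU} for $(d_4,\ldots,d_0)$ is $(1,8,24,32,16)$. The true maximum is $(1,8,21,26,16)$.

(ii) Let $d=n=2$ and $\kk$ be infinite. Take a $3\times2$ matrix of general quadrics through $r$ fixed points, where $r=1$ or $r=2$. In both cases $\bmu=(2,2)$ and $\bh(I)=(2,2)$. A general fiber of $\FF$ consists of the $4-r$ further intersection points of two such conics. Hence $d_0(\FF)=4-r$ is not a function of $\bmu$ and $\bh(I)$.
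\end{example}

\subsection{Gorenstein ideals of height three}

By \cite{BE}, a Gorenstein ideal of height three is generated by the submaximal Pfaffians of an alternating presentation matrix of odd size $n+1$. Conversely, when such Pfaffians generate an ideal of height three, that ideal is Gorenstein and the matrix presents it.

Since $1+2t=(1+t)^2-t^2$, we have $(1+t)^{m+1}/(1+2t)=\sum_{j\ge0}t^{2j}(1+t)^{m-1-2j}$. Therefore, for $1\le k\le m$,
\begin{equation}\label{eq_nu}
\nu_k(m)\ \text{ is the coefficient of }\ t^{m-k}\ \text{ in }\ \frac{(1+t)^{m+1}}{1+2t}.
\end{equation}

\begin{theorem}\label{thm_Gor}
Let $m\le n$ be even integers, $3\le k\le\min\{d,m\}$ and $D\ge1$. Assume Setup \ref{setup_map} with the following conditions:
\begin{enumerate}[(i)]
\item $I$ is Gorenstein of height three and is minimally presented by an alternating matrix $\varphi$ of forms of degree $D$.
\item $\HT\Fitt_m(I)\le k$.
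\end{enumerate}
Then $d_{d-k}(\FF)\le D^k\nu_k(n)-\nu_k(m)$. If $\kk$ is infinite, then equality holds for some ideal that satisfies (i), (ii) and $G_k$.
\end{theorem}

\begin{proof}
First let $\kk$ be algebraically closed. Fix linear subspaces $\Lambda\cong\PP^k$ and $\Lambda'\cong\PP^{n-k}$ and a point $p\in\Lambda$. Set $\PP=\Lambda\times\Lambda'$ and $\PP^\circ=(\Lambda\setminus\{p\})\times\Lambda'$, and let $t$ be the hyperplane class of $\Lambda'$. Let $\Sigma$ be the set of alternating matrices $\psi$ of size $n+1$ whose entries are forms of degree $D$ on $\Lambda$ and which satisfy $\rank\psi(p)\le n-m$. It is an irreducible variety.

For $\psi\in\Sigma$, the row $\by\psi$ is a section of the bundle of rank $n$
$$
\NN=\NN_0\otimes\OO_\PP(D,0),\qquad\text{where}\quad\NN_0=\Ker\big(\OO_{\Lambda'}(1)^{n+1}\xrightarrow{\ \by\ }\OO_{\Lambda'}(2)\big).
$$
We have $c(\NN_0)=(1+t)^{n+1}/(1+2t)$, so \eqref{eq_nu} gives $\int_\PP c_n(\NN)=D^k\nu_k(n)$.

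\smallskip
\emph{Claim.} For general $\psi\in\Sigma$, the scheme $V(\by\psi)\cap\PP^\circ$ is finite of length $D^k\nu_k(n)-\nu_k(m)$, and $\rank\psi(x)=n$ at each of its points $(x,y)$.

\smallskip
We may add to $\psi$ any alternating matrix of forms that vanishes at $p$. Such matrices take arbitrary values at any other point and have arbitrary first derivatives at $p$. Also, for $y\ne0$, every vector in the fiber $y^\perp$ of $\NN$ has the form $yC$ with $C$ alternating. So the triples $(x,y,\psi)\in\PP^\circ\times\Sigma$ with $y\,\psi(x)=0$ form an irreducible variety of dimension $\dim\Sigma$. Since $n$ is even, $\psi(x)$ has rank $n$ on a dense open subset of this variety. This proves the assertions on finiteness and rank.

For general $\psi$, the kernel of $\psi(p)$ defines a $\PP^m$ that is transversal to $\Lambda'$. Hence the zeros of $\by\psi$ over $p$ form a linear space $W\cong\PP^{m-k}$. Consider the differential of $\by\psi$ at $(p,y)\in W$. Its restriction to $T_y\Lambda'$ has kernel $T_yW$ and a cokernel of dimension $m$. The induced map from $T_p\Lambda$ to this cokernel becomes arbitrary as the derivatives of $\psi$ at $p$ vary. It fails to be injective in codimension $m-k+1>\dim W$, so for general $\psi$ it is injective at every point of $W$. Thus $V(\by\psi)$ is the disjoint union of the reduced scheme $W$ and the finite scheme $V(\by\psi)\cap\PP^\circ$.

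The normal bundle of $W$ in $\PP$ has total Chern class $(1+t)^{n-m}$. By the excess intersection formula \cite[Proposition 9.1.1]{Fulton}, the contribution of $W$ to $\int_\PP c_n(\NN)$ is
$$
\int_W\frac{c(\NN)}{(1+t)^{n-m}}=\int_W\frac{(1+t)^{m+1}}{1+2t}=\nu_k(m).
$$
This proves the claim.

\smallskip
For the inequality, take $\Lambda$ and $\Lambda'$ general. By (ii) we can choose $p\in\Lambda\cap V(\Fitt_m(I))$. Then $p\in V(I)$ and $\varphi|_\Lambda\in\Sigma$. Over $U=\PP^d\setminus V(I)$, the scheme $V(\by\varphi)$ equals $\Gamma_U$. Lemma \ref{lem_count}, Remark \ref{rem_semi} and the claim now give
$$
d_{d-k}(\FF)\le\iso\big(V(\by\varphi)\cap\PP^\circ\big)\le D^k\nu_k(n)-\nu_k(m).
$$

For sharpness, take $\Lambda=V(x_{k+1},\ldots,x_d)$ and a general $\psi\in\Sigma$. Regard $\psi$ as a matrix over $R$, and let $I$ be the ideal of its submaximal Pfaffians. On $\Lambda\setminus\{p\}$ and for even $j\ge2$, the condition $\rank\psi\le n-j$ holds in codimension at least $\binom{j+1}{2}\ge j+1$. The point $p$ has codimension $k\ge3$. Hence $I$ has height three and satisfies (i), (ii) and $G_k$. The claim and Lemma \ref{lem_count} give $d_{d-k}(\FF)\ge D^k\nu_k(n)-\nu_k(m)$, so equality holds.

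Finally, the inequality is insensitive to field extension. The example exists over every infinite field, because for $p$ and $\Lambda'$ defined over $\kk$ the variety $\Sigma$ is unirational over $\kk$.
\end{proof}

\end{document}
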